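\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sq}{Sq}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\M}{\mathbb{M}_2}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\st}{\mathrm{Stab}}

\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[de]{Theorem}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{pro}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[de]{Remark}

\title{An elementary computation of the Picard group of motivic $\A(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Gheorghe, Isaksen, and Ricka
that $\C$-motivic $\A(1)$ has stable Picard group $\Z^4$, with a basis
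consisting of two suspensions, the algebraic loop, and the joker.
An invertible module is determined by four integers, which are read off from
its Margolis homologies. An Euler characteristic decides which quadruples
occur. The proof uses no classification of endotrivial modules and no
detection theorem for projectivity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Invertible $\A(1)$-modules}

Write $\A(1)$ for the algebra that $\Sq^1$ and $\Sq^2$ generate, over
$\M = \F[\tau]$, inside the $\C$-motivic mod $2$ Steenrod algebra.
Its Picard group $\Pic(\A(1))$ consists of the modules that have a tensor
inverse once projective modules are ignored.

For the classical analogue of $\A(1)$, Adams and Priddy \cite{AP76} obtained
the group $\Z^2 \oplus \Z/2$, in which the torsion is due to the joker.
Gheorghe, Isaksen, and Ricka \cite{GIR} proved that the motivic group is
free abelian on four classes: the suspensions $\Sigma^{1,0}\M$ and
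$\Sigma^{0,1}\M$, the loop $\Omega\M$, and a motivic joker $J$.
This is Theorem \ref{thm:main} below.

Their proof embeds $\Pic(\A(1))$ into $\Pic(\A(1)/\tau)$ and compares
$\A(1)/\tau$ with the group algebra of the dihedral group $D_8$.
It then draws on two substantial pieces of outside theory.
Detection theorems of Palmieri \cite{Pa97} and Serre \cite{Ser65} are used to
show that $J$ is invertible, and the Carlson--Th\'evenaz classification of
endotrivial $D_8$-modules \cite{CT00} is used to show that the four classes
generate. The later $\mathbb{R}$-motivic computation of Gao and Li \cite{GL}
also passes through $D_8$.

\subsection{Using the bigrading}

Passing to $D_8$ discards the bigrading. We will see that the bigrading can
replace all of this outside theory. The operation $\Sq^1$ preserves the
weight $w$ and raises the Chow degree $s-2w$ by one, while $\Sq^2$ does the
opposite. Modulo $\tau$, their commutator $Q_1$ is central and raises both.

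From the bidegrees of the Margolis homologies of these three operations, we
form a homomorphism $\Phi \colon \Pic(\A(1)) \to \Z^4$. The proof then has
two steps. An induction on each grading shows that $\Phi$ is injective
(Lemma \ref{lem:key}), and the same lemma shows that $J$ is invertible.
Next, Euler characteristics confine the image of $\Phi$ to a subgroup of
index two (Lemma \ref{lem:parity}). The four classes above map to a basis of
this subgroup. Beyond the presentation of $\A(1)$, we need only the long
exact homology sequence and the K\"unneth formula over a field.

Several ingredients are borrowed, although we prove each one that we use.
Reduction modulo $\tau$, the choice of the three Margolis homologies, and the
invertibility criterion in Corollary \ref{cor:injective} are from \cite{GIR},
where the degrees of these homologies serve to show that $J$ has infinite
order. The use of such degrees as invariants of invertible modules goes back
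to \cite{AP76}; see also \cite{Br}. Lemma \ref{lem:split} adapts the usual
splitting of free summands over a Frobenius algebra \cite{Mar83}.
Studying a module through the image of a central element, as in
Lemma \ref{lem:key}, is a familiar device for endotrivial modules
\cite{CT05}. Our contribution is the bigraded argument of that lemma,
together with the observation that a parity count finishes the computation.

\section{Stable modules over motivic $\A(1)$}

\subsection{The Hopf algebra}

A bidegree $d = (s,w)$ has weight $w(d) = w$ and Chow degree $k(d) = s-2w$.
The element $\tau$ of $\M = \F[\tau]$ has bidegree $(0,1)$. To display a
symmetry between the generators, we abbreviate
\[
a = \Sq^1, \qquad b = \Sq^2, \qquad c = Q_1 = ab+ba, \qquad \omega = abab.
\]
The degrees of the first three are as follows.
\[
\begin{array}{c|ccc}
x & a & b & c \\ \hline
\text{bidegree } |x| & (1,0) & (2,1) & (3,1) \\
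\text{Chow degree} & 1 & 0 & 1 \\
\text{weight} & 0 & 1 & 1
\end{array}
\]

We start from the standard description of $\A(1)$ that comes from
\cite{Voe03}. It is the $\M$-algebra with generators $a$, $b$ and relations
\begin{equation} \label{eq:relations}
a^2 = 0, \qquad b^2 = \tau\, aba, \qquad abab = baba.
\end{equation}
It is $\M$-free on the eight words $1$, $a$, $b$, $ab$, $ba$, $aba$, $bab$,
$\omega$. The coproduct is given by
$\Delta a = a \otimes 1 + 1 \otimes a$ and
$\Delta b = b \otimes 1 + \tau\, a \otimes a + 1 \otimes b$.

In $\A(1)/\tau$, words of length greater than four vanish, and we have
\begin{equation} \label{eq:modtau}
a^2 = b^2 = c^2 = 0, \qquad ac = ca = aba, \qquad bc = cb = bab,
\qquad bac = \omega.
\end{equation}
In particular $c$ is central in $\A(1)/\tau$. Both $a$ and $b$ are primitive
there, and hence so is their commutator $c$.

\begin{rk}
The algebra isomorphism $\A(1)/\tau \cong \F[D_8]$ used in \cite{GIR} does
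not respect coproducts, since a group algebra has no nonzero primitives.
A comparison of the two Picard groups therefore takes some further argument.
The question does not arise in our proof.
\end{rk}

\subsection{The stable category}

Our definitions are those of \cite{GIR}. Without further qualification,
a \emph{module} is a finitely generated bigraded left $\A(1)$-module that is
free over $\M$. Bigraded submodules of modules are again modules, because
$\M$ is a graded principal ideal domain. The tensor product
$M \otimes N = M \otimes_{\M} N$ and the dual $DM = \Hom_{\M}(M,\M)$ are
modules by way of the coproduct and the antipode.

The category $\st(\A(1))$ is obtained from the category of modules by setting
to zero the maps that factor through a projective. We write $\simeq$ for
isomorphism in this category. A module $M$ is \emph{invertible} if
$M \otimes N \simeq \M$ for some module $N$, and $\Pic(\A(1))$ is the group
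of stable classes of invertible modules under $\otimes$.

The suspension $\Sigma^{p,q}$ raises bidegrees by $(p,q)$. The loop
$\Omega M$ is the kernel of a surjection onto $M$ from a finitely generated
projective. For $r>0$, we write $\Omega^r$ for the $r$-fold iterate, and we
set $\Omega^{-r}M = D\Omega^r DM$.

\section{Free summands and reduction modulo $\tau$}

In this section we show that, stably, $\omega$ may always be assumed to act
as zero on $M/\tau$.

\begin{lemma} \label{lem:socle}
Every nonzero left ideal of $\A(1)/\tau$ contains $\omega$.
\end{lemma}

\begin{proof}
Let $r$ be a nonzero element, and let $u$ be a basis word of least length
$\ell$ occurring in $r$. Choose a word $v$ of length $4-\ell$ with
$vu = \omega$. Left multiplication by $v$ kills all longer words. It also
kills the other basis word of length $\ell$, if there is one, since that word
begins with the last letter of $v$. Thus $vr = \omega$.
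\end{proof}

\begin{lemma} \label{lem:split}
Every module $M$ is the direct sum of a free $\A(1)$-module and a module $N$
such that $\omega$ annihilates $N/\tau$.
\end{lemma}

\begin{proof}
Suppose that $\omega m \notin \tau M$ for some homogeneous $m$. By induction
on the $\M$-rank, it is enough to split off one free summand.

In a homogeneous $\M$-basis of $M$, some coordinate of $\omega m$ equals $1$.
Let $\lambda \colon M \to \M$ be that coordinate function. Let $C$ be
$\Hom_{\M}(\A(1),\M)$, with the action $(rf)(r') = f(r'r)$. After suitable
suspensions of $\A(1)$ and $C$, we have module maps
\[
\A(1) \xrightarrow{\ i\ } M \xrightarrow{\ \pi\ } C,
\qquad i(r) = rm, \qquad \pi(n)(r) = \lambda(rn).
\]
The functional $\pi i(\omega)$ sends $1$ to $1$, so it is nonzero in
$C/\tau$. By Lemma \ref{lem:socle}, the reduction of $\pi i$ modulo $\tau$ is
injective. Both $\A(1)$ and $C$ are $\M$-free of rank $8$, so the determinant
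of $\pi i$ in homogeneous bases is a homogeneous element of $\F[\tau]$ not
divisible by $\tau$. It therefore equals $1$. Hence $\pi i$ is an
isomorphism, and $i$ is a split injection.
\end{proof}

\section{Margolis homology}

\subsection{Formal properties}

From now on, $x$ denotes any one of $a$, $b$, $c$. By \eqref{eq:modtau}, it
acts as a differential on every $\A(1)/\tau$-module $V$. The Margolis
homology $H(V;x)$ is the homology of this differential.

\begin{lemma} \label{lem:formal}
Let $M$ and $N$ be modules.
\begin{enumerate}
\item If $M \simeq N$, then $H(M/\tau;x) \cong H(N/\tau;x)$.
\item $H((\Omega M)/\tau;x) \cong \Sigma^{|x|} H(M/\tau;x)$.
\item $H((M \otimes N)/\tau;x) \cong H(M/\tau;x) \otimes_{\F} H(N/\tau;x)$.
\item $H((DM)/\tau;x)$ is the $\F$-linear dual of $H(M/\tau;x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The images of left multiplication by $a$, $b$, and $c$ on $\A(1)/\tau$ have
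bases
\[
\{a, ab, aba, \omega\}, \qquad \{b, ba, bab, \omega\}, \qquad
\{c, aba, bab, \omega\}.
\]
Each has half the dimension of $\A(1)/\tau$, so $H(\A(1)/\tau;x) = 0$.
The additive functor $H(-/\tau;x)$ thus vanishes on projectives, which
gives (1). A sequence $0 \to \Omega M \to P \to M \to 0$ with $P$ projective
splits over $\M$, so it stays exact modulo $\tau$. Its connecting
homomorphism gives (2).

Since $x$ is primitive modulo $\tau$, the complex $(M \otimes N)/\tau$ is the
tensor product of the complexes $M/\tau$ and $N/\tau$, and $(DM)/\tau$ is the
dual complex of $M/\tau$. This gives (3) and (4).
\end{proof}

\subsection{Recognizing the unit}

The next lemma is the heart of the proof.

\begin{lemma} \label{lem:key}
Let $V$ be a finite dimensional bigraded $\A(1)/\tau$-module with
$\omega V = 0$. Suppose that
\begin{enumerate}
\item $H(V;a)$ and $H(V;c)$ are concentrated in weight $0$; and
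\item $H(V;b)$ and $H(V;c)$ are concentrated in Chow degree $0$.
\end{enumerate}
Then $cV = 0$.
\end{lemma}

\begin{proof}
Since $c$ is central, $B = cV$ is closed under $a$ and $b$. Let $V_w$ and
$B_w$ be the parts of weight $w$. These are complexes with differential $a$.
For $w \neq 0$, hypothesis (1) says that
\[
0 \longrightarrow B_w \longrightarrow V_w \xrightarrow{\ c\ } B_{w+1}
\longrightarrow 0
\]
is an exact sequence of complexes whose middle term is acyclic. So for
$w \neq 0$, the complex $B_w$ is acyclic if and only if $B_{w+1}$ is.
Now $B_w = 0$ when $|w|$ is large. Ascending induction shows that $B_w$ is
acyclic for all $w \leq 0$, and descending induction shows the same for all
$w \geq 1$. Thus $H(B;a) = 0$.

The same argument, with $b$ in place of $a$ and the Chow degree in place of
the weight, derives $H(B;b) = 0$ from hypothesis (2).

Suppose that $B \neq 0$, and let $w$ be least such that $B_w \neq 0$.
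The kernel of $b$ on $B_w$ is $bB_{w-1} = 0$. This kernel contains $aB_w$,
because $baB = bacV = \omega V = 0$. So $a$ acts as zero on $B_w$, and
$B_w = H(B_w;a) = 0$. This is a contradiction.
\end{proof}

\begin{de}
A module $M$ is \emph{thin} if $H(M/\tau;x)$ is one-dimensional for each of
$x = a,b,c$. In that case, let $d_x = d_x(M)$ be the bidegree of its
generator, and set
\[
\Phi(M) = \bigl( d_c,\ w(d_c - d_a),\ k(d_c - d_b) \bigr)
\in \Z^2 \times \Z \times \Z = \Z^4.
\]
\end{de}

By Lemma \ref{lem:formal}, thinness and the bidegrees $d_x$ are stable
invariants. Moreover, thin modules are closed under $\otimes$, $D$, and
$\Sigma^{p,q}\Omega^r$ for all integers $p,q,r$, and
\begin{equation} \label{eq:degrees}
\begin{gathered}
d_x(M \otimes N) = d_x(M) + d_x(N), \qquad d_x(DM) = -d_x(M), \\
d_x(\Sigma^{p,q}\Omega^r M) = (p,q) + r|x| + d_x(M).
\end{gathered}
\end{equation}

\begin{pro} \label{pro:unit}
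If $M$ is thin and $\Phi(M) = 0$, then $M \simeq \M$.
\end{pro}

\begin{proof}
By Lemma \ref{lem:split}, we may assume that $\omega$ annihilates
$V = M/\tau$. The equation $\Phi(M) = 0$ says that $d_c = (0,0)$ and
$w(d_a) = k(d_b) = 0$. Lemma \ref{lem:key} now gives $cV = 0$, so
$V = H(V;c)$ is a single copy of $\F$ in bidegree $(0,0)$. Hence $M$ is
$\M$-free on one generator of bidegree $(0,0)$. Both $a$ and $b$ act as zero
on $M$, since they raise $s$.
\end{proof}

\begin{cor} \label{cor:injective}
The invertible modules are exactly the thin ones, and
$\Phi \colon \Pic(\A(1)) \to \Z^4$ is an injective homomorphism.
\end{cor}

\begin{proof}
If $M \otimes N \simeq \M$, then $H(M/\tau;x) \otimes_{\F} H(N/\tau;x)$ is
one-dimensional by Lemma \ref{lem:formal}, so $M$ is thin. Conversely, if $M$
is thin, then $M \otimes DM$ is thin and $\Phi(M \otimes DM) = 0$ by
\eqref{eq:degrees}. So $M \otimes DM \simeq \M$ by
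Proposition \ref{pro:unit}. Finally, $\Phi$ is a homomorphism by
\eqref{eq:degrees}, and its kernel is trivial by Proposition \ref{pro:unit}.
\end{proof}

\section{The Picard group}

It remains to find the image of $\Phi$. Let $\Lambda \subset \Z^4$ be the
subgroup of quadruples whose last two entries have the same parity.

\begin{lemma} \label{lem:parity}
If $M$ is thin, then $\Phi(M)$ lies in $\Lambda$.
\end{lemma}

\begin{proof}
For a homomorphism $\varepsilon \colon \Z^2 \to \Z$, form the Euler
characteristic
\[
\chi_\varepsilon = \sum_{d \in \Z^2} (-1)^{\varepsilon(d)} \dim (M/\tau)^d,
\]
where $(M/\tau)^d$ is the part of bidegree $d$. If $\varepsilon(|x|)$ is odd,
then $\chi_\varepsilon$ is unchanged by passage to $x$-homology, so it equals
$(-1)^{\varepsilon(d_x)}$. Now $w$ is odd on $|b|$ and $|c|$; the sum $k+w$
is odd on $|a|$ and $|b|$; and $k$ is odd on $|a|$ and $|c|$. Therefore the
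three integers
\[
w(d_c - d_b), \qquad (k+w)(d_b - d_a), \qquad k(d_c - d_a)
\]
are even. Using these facts in turn, we obtain
\[
w(d_c - d_a) \equiv w(d_b - d_a) \equiv k(d_a - d_b) \equiv k(d_c - d_b)
\pmod 2. \qedhere
\]
\end{proof}

\begin{de}[\cite{GIR}]
The motivic joker $J$ has generators $e_0$ in bidegree $(0,0)$ and $e_2$ in
bidegree $(2,0)$, and relations $be_0 = \tau e_2$, $aba\,e_0 = be_2$, and
$ae_2 = 0$.
\end{de}

\begin{lemma} \label{lem:joker}
The joker is an invertible module, with $d_a(J) = d_c(J) = (2,0)$ and
$d_b(J) = (0,0)$.
\end{lemma}

\begin{proof}
Put $e_1 = ae_0$, $e_3 = be_1$, and $e_4 = ae_3$. Then
$be_3 = \tau\, aba\, e_1 = 0$ and $be_4 = abab\, e_0 = \tau\, aba\, e_2 = 0$.
So the $e_i$ span $J$ over $\M$, with the following action.
\[
\begin{array}{c|ccccc}
 & e_0 & e_1 & e_2 & e_3 & e_4 \\ \hline
a & e_1 & 0 & 0 & e_4 & 0 \\
b & \tau e_2 & e_3 & e_4 & 0 & 0
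\end{array}
\]
Conversely, on the free $\M$-module with basis $e_0, \dots, e_4$, this table
defines operators that satisfy \eqref{eq:relations} and the relations of $J$.
Hence the $e_i$ are an $\M$-basis of $J$.

Modulo $\tau$, the nonzero values of the three differentials on this basis are
\[
ae_0 = e_1,\ \ ae_3 = e_4; \qquad
be_1 = e_3,\ \ be_2 = e_4; \qquad
ce_0 = e_3,\ \ ce_1 = e_4.
\]
The three homologies are thus one-dimensional, generated by $e_2$, $e_0$, and
$e_2$ respectively. By Corollary \ref{cor:injective}, $J$ is invertible.
\end{proof}

\begin{thm} \label{thm:main}
The map
\[
\Psi \colon \Z^4 \longrightarrow \Pic(\A(1)), \qquad
(p,q,r,t) \longmapsto [\Sigma^{p,q}\Omega^r J^{\otimes t}]
\]
is an isomorphism of groups.
\end{thm}

\begin{proof}
By Corollary \ref{cor:injective} and Lemma \ref{lem:parity}, $\Phi$ is an
injective homomorphism from $\Pic(\A(1))$ to $\Lambda$.
By \eqref{eq:degrees} and Lemma \ref{lem:joker},
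\[
\Phi\Psi(p,q,r,t) = (p+3r+2t,\ q+r,\ r,\ r+2t).
\]
This formula is an isomorphism from $\Z^4$ to $\Lambda$: the last two entries
of an element of $\Lambda$ determine unique integers $r$ and $t$, and the
first two then determine $p$ and $q$. Hence $\Phi$ maps $\Pic(\A(1))$
isomorphically onto $\Lambda$, and $\Psi = \Phi^{-1} \circ (\Phi\Psi)$ is an
isomorphism.
\end{proof}

\end{document}
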